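\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sol}{\operatorname{sol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal estimates concerning summable Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey characterized $\xi$-$q$-summability of the Szlenk index by the boundedness of a sequence of seminorms $\alpha_{\xi,p,n}$. We find the optimal estimates for these seminorms in terms of the $\ee$-Szlenk indices, for operators and every ordinal $\xi$, and for Banach spaces and every countable $\xi$. Spaces behave exceptionally when $(\xi,p)=(0,\infty)$. We prove that a Banach space $X$ has summable Szlenk index if and only if $Sz(X,\ee)=O(1/\ee)$. The analogous statement is false for every non-zero countable ordinal and true for every uncountable regular cardinal. For every possible growth of $Sz(X,\ee)$ when $Sz(X)=\omega$, we also compute the largest possible growth of the convex Szlenk index $Cz(X,\ee)$. In particular, these two functions need not be equivalent.
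\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06; Secondary: 46B20, 47B10.}
\thanks{\textit{Key words}: summable Szlenk index, convex Szlenk index, asymptotic smoothness.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Knaust, Odell, and Schlumprecht \cite{KOS} showed that a separable Banach space with Szlenk index $\omega$ has an equivalent asymptotically uniformly smooth norm. Godefroy, Kalton, and Lancien \cite{GKL} found that the attainable moduli are governed by the convex Szlenk index $Cz(X,\ee)$. They proved that $X$ has summable Szlenk index if and only if $Cz(X,\ee)=O(1/\ee)$. They also bounded $Cz(X,\ee)$ in terms of $Sz(X,\ee)$ with a loss which is at most logarithmic, and deduced for $q>1$ that $Sz(X,\ee)=O(\ee^{-q})$ implies $Cz(X,\ee)=O(\ee^{-q})$ \cite[Theorem 4.5, Corollary 4.6]{GKL}. These results leave undecided the case $q=1$, and more generally whether the two indices are always equivalent as functions of $\ee$. Their suprema over $\ee$ agree for separable spaces \cite{LPR}, and the estimates $Sz(X,\ee)=O(\ee^{-q})$ for all $q>1$ do not imply summability \cite{DK}.

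Let $\xi$ be an ordinal, $1<p\le\infty$, and $1/p+1/q=1$. Causey \cite{C} introduced seminorms $\alpha_{\xi,p,n}$ on operators, and the ideal $\mathfrak{A}_{\xi,p}$ on which they are bounded in $n$. His main theorem identifies $\mathfrak{A}_{\xi,p}$ with the operators of $\xi$-$q$-summable Szlenk index, and says that $\alpha_{\xi,p,n}(A)=o(n^{1/q})$ exactly when $Sz(A)\le\omega^{\xi+1}$. He also showed that these seminorms determine the $\xi$-Szlenk power type. The ideals were studied further in \cite{C2,CFL}. We sharpen Causey's theorem by finding how fast $\alpha_{\xi,p,n}$ can grow when the $\ee$-Szlenk indices are prescribed. This settles both of the questions above.

Let $Sz_\xi(A,\ee)$ be the least $n\in\nn$ with $Sz(A,\ee)\le\omega^\xi n$, or $\infty$ if there is none. Summability is a condition on all finite sequences $\ee_1,\ldots,\ee_n$. Our first result says that constant sequences can suffice.

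\begin{theorem}\label{A}
Let $X$ be a Banach space, and let $\xi$ be $0$ or an uncountable regular cardinal. The following are equivalent.
\begin{enumerate}[(i)]
\item $I_X\in\mathfrak{A}_{\xi,\infty}$.
\item $X$ has $\xi$-$1$-summable Szlenk index.
\item $\sup_{0<\ee\le1}\ee Sz_\xi(X,\ee)<\infty$.
\end{enumerate}
In particular, $X$ has summable Szlenk index if and only if $Sz(X,\ee)=O(1/\ee)$.
\end{theorem}

The new implication is $(iii)\Rightarrow(ii)$. To state its quantitative form, call $\gamma=(\gamma_m)_{m=0}^\infty$ a \emph{gauge} if it is non-decreasing, $\gamma_0=1$, and $\gamma_{k+l}\le\gamma_k\gamma_l$ for all $k,l$. Every space $Y$ with $Sz(Y)=\omega$ satisfies $Sz(Y,2^{-m})\asymp2^m\gamma_m$ for some gauge (Remark \ref{gauge}), so no regularity assumption is being made. With $\gamma_{-1}=0$, put
\[
h_w=w\Big/\sum_{j=0}^{w-1}\frac1{\gamma_j}\quad(w\in\nn),\qquad
\gamma^\#_m=\sum_{k=0}^m(\gamma_k-\gamma_{k-1})h_{m+1-k}.
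\]
The constants implicit in $\lesssim$ and $\asymp$ are independent of the running variables $k,m,n,\ee$.

\begin{theorem}\label{B}
Let $\gamma$ be a gauge.
\begin{enumerate}[(i)]
\item If a Banach space $X$ satisfies $Sz(X,2^{-m})\lesssim2^m\gamma_m$, then
\[
Cz(X,2^{-m})\lesssim2^m\gamma_m^\#\qquad\text{and}\qquad
\alpha_{0,\infty,n}(X)\lesssim\inf_{m\ge0}\,(2^{-m}n+\gamma_m^\#).
\]
\item There is a Banach space $X_\gamma$ with a $1$-unconditional basis for which all three estimates in $(i)$ are equivalences.
\end{enumerate}
\end{theorem}

We have $\gamma_m\le\gamma_m^\#\le\min\{\gamma_m^2,\sum_{k=0}^m\gamma_k\}$, and the last sum is the bound which comes from \cite[Theorem 4.5]{GKL}. For example, write $L=\log(1/\ee)$. Among spaces with $Sz(X,\ee)\asymp\ee^{-1}L^\beta$ as $\ee\to0$, the largest possible order of $Cz(X,\ee)$ is
\[
\ee^{-1}L^{2\beta}\quad(0\le\beta<1),\qquad
\ee^{-1}L^2/\log L\quad(\beta=1),\qquad
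\ee^{-1}L^{\beta+1}\quad(\beta>1).
\]
Thus each $\beta>0$ gives a space whose Szlenk and convex Szlenk indices are not equivalent.

For the other values of $(\xi,p)$, let $\sigma_{\xi,n}(A)=\sup\{\ee>0:Sz_\xi(A,\ee)>n\}$, where $\sup\varnothing=0$. It follows readily from \cite{C} that
\begin{equation}\label{basic}
\alpha_{\xi,p,n}(A)\le\Bigl(\sum_{k=1}^n\sigma_{\xi,k}(A)^q\Bigr)^{1/q}.
\end{equation}
Theorem \ref{B} improves this for spaces when $(\xi,p)=(0,\infty)$. For countable $\xi$, no other case admits an improvement.

\begin{theorem}\label{Cthm}
\begin{enumerate}[(i)]
\item For every ordinal $\xi$ and every operator $B$ with $Sz(B)=\omega^{\xi+1}$, there is an operator $A$ such that $\sigma_{\xi,n}(A)\asymp\sigma_{\xi,n}(B)$ and the two sides of \eqref{basic} are equivalent for each $1<p\le\infty$.
\item If $0<\xi<\omega_1$, then $A$ can be taken to be the identity of a space with a $1$-unconditional basis.
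\item For every space $Y$ with $Sz(Y)=\omega$, there is a space $X$ with a $1$-unconditional basis such that $\sigma_{0,n}(X)\asymp\sigma_{0,n}(Y)$ and the two sides of \eqref{basic} are equivalent for $A=I_X$, $\xi=0$, and each $1<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{D}
Let $1\le q<\infty$. For countable $\xi$, the estimate $Sz_\xi(X,\ee)=O(\ee^{-q})$ characterizes the Banach spaces with $\xi$-$q$-summable Szlenk index if and only if $(\xi,q)=(0,1)$. For operators, the corresponding characterization fails for every ordinal $\xi$ and every $q$.
\end{corollary}

For $q>1$ and $\xi$ of countable cofinality, such a failure was already found in \cite{C2}, where $\mathfrak{A}_{\xi,p}$ is separated from its equal norm variant. For Banach spaces and uncountable $\xi$ we prove only Theorem \ref{A}. We do not know whether it holds for any uncountable ordinal which is not a regular cardinal.

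\section{Szlenk index}

\subsection{Derivations}

Scalars may be real or complex. The letters $K,L,M$ denote weak$^*$-compact subsets of a dual space $X^*$, and we write $\Omega=\omega^\xi$. For $\ee>0$, $s_\ee(K)$ is what remains of $K$ after removing all relatively weak$^*$-open subsets of diameter at most $\ee$. We put $s_0(K)=K$, and let $c_\ee(K)$ be the weak$^*$-closed convex hull of $s_\ee(K)$. Transfinite iterates are defined by taking intersections at limit ordinals. The least $\beta$ with $s_\ee^\beta(K)=\varnothing$ is $Sz(K,\ee)$, the least $\beta$ with $c_\ee^\beta(K)=\varnothing$ is $Cz(K,\ee)$, and $Sz(K)=\sup_\ee Sz(K,\ee)$. A notion defined for sets is applied to an operator $A:X\to Y$ through $A^*B_{Y^*}$, and to a space $X$ through $B_{X^*}$.

We call $(\ee_i)_{i=1}^n\subset[0,\infty)$ \emph{admissible} for $K$ if $s^\Omega_{\ee_1}\cdots s^\Omega_{\ee_n}(K)\ne\varnothing$. The ordinal $\xi$ will be clear from the context. Let $\Sigma_{\xi,q,n}(K)$ be the supremum of the $\ell_q$ norms of the admissible sequences of length $n$. Then $K$ has $\xi$-$q$-\emph{summable Szlenk index} if $\sup_n\Sigma_{\xi,q,n}(K)<\infty$.

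For $K\neq\varnothing$, put $r_K(x)=\max_{x^*\in K}\operatorname{Re}x^*(x)$. The number $\alpha_{0,p,n}(K)$ is the supremum of
\[
\inf_{t\in D^n}r_K\Bigl(\sum_{i=1}^na_ix_{t|_i}\Bigr)
\]
over $(a_i)\in B_{\ell_p^n}$, directed sets $D$, and trees $(x_t)_{t\in D^{\le n}}\subset B_X$ for which each net $(x_{t\smallfrown u})_{u\in D}$ is weakly null. The definition of $\alpha_{\xi,p,n}$ in \cite[Section 4]{C} replaces $x_{t|_i}$ by a prescribed convex combination along the $i$th level of a tree of order $\Omega n$. For $\xi>0$ we use it only through the inequalities
\begin{equation}\label{dual}
\tfrac15\Sigma_{\xi,q,n}(K)\le\alpha_{\xi,p,n}(K)\le\Sigma_{\xi,q,n}(K),
\end{equation}
which are established in the proof of \cite[Theorem 4.11(ii)]{C}. We also use \cite[Corollary 4.12(i)]{C}: if $K$ has $\xi$-$q$-summable Szlenk index, so does its weak$^*$-closed absolutely convex hull.

Deleting or decreasing terms preserves admissibility. Hence the $k$th largest term of an admissible sequence is at most $\sigma_{\xi,k}(K)$, and \eqref{dual} gives \eqref{basic}.

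By a \emph{derivation} we mean a map $\DD$ which assigns to each $K$ a weak$^*$-compact subset of $K$, commutes with translations, and is local in the following sense: if $V$ is weak$^*$-open and $V\cap K\subset L$, then $V\cap\DD(K)\subset\DD(L)$. In particular, $\DD$ is monotone. Each $s_\ee$ is a derivation, as are compositions and transfinite iterates of derivations. The next lemma abstracts the arguments behind Lancien's submultiplicativity theorem and \cite[Lemmas 2.2, 2.4]{GKL}; see \cite{L}.

\begin{lemma}\label{der}
Let $\DD,\DD_1,\ldots,\DD_r$ be derivations.
\begin{enumerate}[(i)]
\item $\DD_1(L_1)+\cdots+\DD_r(L_r)\subset\DD_1\cdots\DD_r(L_1+\cdots+L_r)$.
\item If $\DD(\delta B_{X^*})=\varnothing$, then $\DD(M)\subset s_\delta(M)$ for every $M$.
\item If $K$ is convex, then $s_\ee^\beta(K)\subset s_{\ee/r}^{\beta r}(K)$ for every ordinal $\beta$ and $r\in\nn$. In particular, $\sigma_{\xi,k}(K)\le r\sigma_{\xi,rk}(K)$.
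\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity and translation invariance give $\DD(K)+L\subset\DD(K+L)$, and $(i)$ follows by iteration. If $x^*\in M\setminus s_\delta(M)$, then $V\cap M\subset x^*+\delta B_{X^*}$ for some open $V\ni x^*$, so $(ii)$ follows from locality. For $(iii)$, use $(i)$ with $L_i=r^{-1}K$ and $\DD_i=s_{\ee/r}^\beta$.
\end{proof}

\begin{rem}\label{gauge}\upshape
Suppose $Sz(Y)=\omega$, and let $\beta_m=2^{-m}(Sz(Y,2^{-m})-1)$. Then $\beta_0\ge1$, and $(\beta_m)$ is non-decreasing by $(iii)$. By $(ii)$, $Sz(Y,\ee\delta)\le Sz(Y,\ee)Sz(Y,\delta)$, so $\beta_{k+l}\le4\beta_k\beta_l$. Thus $\gamma_0=1$ and $\gamma_m=4\beta_m$ for $m\ge1$ define a gauge with $Sz(Y,2^{-m})\asymp2^m\gamma_m$.
\end{rem}

Estimates like the following are standard (compare \cite{Br,LPR}). We write $\oplus$ for the natural sum of ordinals.

\begin{lemma}\label{sum}
If $Sz_\xi(K,\ee)\le k$ and $Sz_\xi(L,\ee)\le l$, then $Sz_\xi(K+L,4\ee)\le k+l-1$.
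\end{lemma}

\begin{proof}
On $K\times L$, let $f(x,y)=\max\{\beta:x\in s_\ee^\beta(K)\}\oplus\max\{\beta:y\in s_\ee^\beta(L)\}$. Then $f<\Omega(k+l-1)$. For $(x',y')$ weak$^*$-near $(x,y)$ we have $f(x',y')\le f(x,y)$, with equality only if $\|x'+y'-x-y\|\le2\ee$. Hence $P_\beta=\{f\ge\beta\}$ is compact. It suffices to show by induction that $s_{4\ee}^\beta(K+L)\subset\{x+y:(x,y)\in P_\beta\}$. Limit steps follow from compactness. A point $z\in s_{4\ee}^{\beta+1}(K+L)$ is the weak$^*$-limit of a net in $s_{4\ee}^\beta(K+L)$ whose members have distance more than $2\ee$ from $z$. Lift this net to $P_\beta$. Any cluster point $(x,y)$ lies in $P_{\beta+1}$ and satisfies $x+y=z$.
\end{proof}

For $\xi=0$, let $H(X,\ee)$ be the supremum of $\sum_i\ee_i$ over the admissible sequences for $X$ all of whose terms are at least $\ee$. By \eqref{dual},
\begin{equation}\label{aH}
\alpha_{0,\infty,n}(X)\le n\ee+H(X,\ee).
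\end{equation}
The next lemma follows the ideas of \cite[Lemmas 2.4, 2.5]{GKL}.

\begin{lemma}\label{CzH}
If $Sz(X)\le\omega$, then $Cz(X,\ee)\ge H(X,\ee)/(2\ee)$ and $Cz(X,16\ee)\le1+H(X,\ee)/\ee$.
\end{lemma}

\begin{proof}
If $K$ is convex, $\ee_i\ge\ee$, and $r=\lfloor\ee_i/\ee\rfloor\ge\ee_i/(2\ee)$, then $s_{\ee_i}(K)\subset c_\ee^r(K)$ by Lemma \ref{der}$(iii)$. Iterating gives the first inequality.

Let $x^*\in s_{16\ee}(L)$, let $x\in X$, and let $U$ be a weak neighborhood of $0$ in $X$. Choose a net $(x^*_\lambda)\subset L$ converging weak$^*$ to $x^*$ with $\|x_\lambda^*-x^*\|>8\ee$, and a closed, finite codimensional subspace $Z\subset U\cap\ker x^*$. Since $Z^\perp$ is finite dimensional and the norm is weak$^*$-lower semicontinuous,
\[
\liminf_\lambda\|(x^*_\lambda-x^*)|_Z\|=\liminf_\lambda\operatorname{dist}(x^*_\lambda-x^*,Z^\perp)\ge4\ee.
\]
So some $y\in U\cap B_X$ satisfies $r_L(x+y)\ge\operatorname{Re}x^*(x)+3\ee$. For a suitable $x^*$, this reads $r_L(x+y)\ge r_{c_{16\ee}(L)}(x)+3\ee$. If $c_{16\ee}^n(B_{X^*})\ne\varnothing$, apply this successively to $L=c_{16\ee}^j(B_{X^*})$, $j=n-1,\ldots,0$, starting from $x=0$. We obtain a weakly null tree of height $n$ in $B_X$ all of whose branch sums have norm at least $3n\ee$. By \eqref{aH}, $2n\ee\le H(X,\ee)$.
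\end{proof}

\subsection{Lattice norms}

For a set $W$ of finitely supported functions from a set $T$ into $[0,1]$, let $\sol(W)$ be the pointwise closure of $\{z:|z|\le y\text{ for some }y\in\co W\}$. Suppose that $T=\nn$ and that $W$ contains the coordinate vectors $e_s^*$. Let $X_W$ be the completion of $c_{00}$ under
\[
\|x\|=\sup_{z\in W}\sum_s|x_s|z_s.
\]
The unit vectors form a normalized, $1$-unconditional basis of $X_W$. By the bipolar theorem, $B_{X_W^*}=\sol(W)$, and the weak$^*$-topology on this set is that of pointwise convergence. We write $Ez=1_Ez$.

\begin{lemma}\label{hump}
Let $L\subset X_W^*$, $z\in s_{3\delta}(L)$, and $b\in\nn$. Every weak$^*$-neighborhood of $z$ contains some $z'\in L$ with $\|Ez'\|>\delta$ for a finite interval $E\subset(b,\infty)$.
\end{lemma}

\begin{proof}
Otherwise $\|1_{(b,\infty)}z'\|\le\delta$ on a relative neighborhood of $z$. We may shrink it so that $\|1_{[1,b]}(z'-z)\|<\delta/2$ there, and then its diameter is at most $3\delta$.
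\end{proof}

The conditions $\|Ez'\|>\delta$ are weak$^*$-open. So when the lemma is applied repeatedly, the intervals found earlier can be retained.

\section{Minkowski sums and summability}

We take many copies of an admissible sequence and regroup them, so that derivations of unequal sizes become derivations of a single size. Replication and regrouping is the classical route from equal norm type $2$ to type $2$ (see \cite{J}). Sari \cite{S} proved a related equal norm characterization of asymptotic $\ell_p$ spaces among the spaces with asymptotic unconditional structure. Minkowski sums allow us to regroup without any unconditionality.

In this section $\xi$ is $0$ or an uncountable regular cardinal. We put $\varkappa=1$ in the first case and $\varkappa=2$ in the second.

\begin{lemma}\label{merge}
If $\ee,\delta>0$ and $Sz_\xi(X,\ee/\delta)\le r\in\nn$, then
\[
s_{\varkappa\ee}^\Omega(L_1)+\cdots+s^\Omega_{\varkappa\ee}(L_r)\subset s_\delta^\Omega(L_1+\cdots+L_r).
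\]
\end{lemma}

\begin{proof}
If $\xi=0$, the left side lies in $s_\ee^r(\sum L_i)$ by Lemma \ref{der}$(i)$. Since $s_\ee^r(\delta B_{X^*})=\varnothing$, Lemma \ref{der}$(ii)$ finishes the proof.

Now let $\xi$ be an uncountable regular cardinal, so that $\Omega=\xi$. It is enough to prove that the right side is non-empty whenever the left side is. Indeed, we may then intersect each $L_i$ with a small closed neighborhood of a given $x_i^*\in s_{2\ee}^\Omega(L_i)$, and use locality and the closedness of the right side. By compactness, it is enough to fix $\eta<\Omega$ and show that $s_\delta^\eta(\sum L_i)\ne\varnothing$.

For a closed subspace $Y$ of $X$, let $\pi_Y:X^*\to Y^*$ be the restriction. We use a variant of the Kuratowski derivation (compare \cite{LPR}). Let $\kk_Y(M)$ be what remains of $M$ after removing each relatively open set which is a finite union of sets of diameter at most $\ee$ for the seminorm $\|\pi_Y(\cdot)\|$. Put $\kk=\kk_X$. Then
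\[
\kk_Y(M)\subset\kk(M)\qquad\text{and}\qquad s_{2\ee}(M)\subset\kk(M)\subset s_\ee(M).
\]
For the middle inclusion, take the covering sets to be weak$^*$-closed, and shrink the neighborhood to miss those which do not contain the given point. If $Y\subset Z\subset X$, then $\kk_Y$ also acts in $Z^*$, and
\begin{equation}\label{commute}
\pi_Z\kk_Y^\beta(M)=\kk_Y^\beta(\pi_ZM)\qquad\text{for all }\beta.
\end{equation}
For $\beta=1$, the inclusion from left to right follows by taking preimages. Conversely, if a fiber $M\cap\pi_Z^{-1}(z^*)$ misses $\kk_Y(M)$, it is covered by finitely many removable sets. If $V$ is their union, then $\pi_ZM\setminus\pi_Z(M\setminus V)$ is a removable neighborhood of $z^*$. The general case follows by induction and compactness.

We claim that for each $\theta<\Omega$ there is a subspace $Y$ of density less than $\Omega$ such that $\kk_Y^\theta(L_i)\ne\varnothing$ for all $i$. By closing off in $\omega$ steps, choose $G\subset B_X$ with $|G|\le|\theta|+\aleph_0$ and the following property. Whenever $i\le r$, $\beta<\theta$, and a basic open set $V$, defined by finitely many members of $G$ and rational parameters, meets $s_{2\ee}^{\beta+1}(L_i)$, some member of $G$ has oscillation greater than $2\ee$ on $V\cap s_{2\ee}^\beta(L_i)$. Let $Y$ be the closed span of $G$. By induction, $\pi_Ys_{2\ee}^\beta(L_i)\subset s_{2\ee}^\beta(\pi_YL_i)\subset\kk_Y^\beta(\pi_YL_i)$ for $\beta\le\theta$. Now \eqref{commute} gives the claim.

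For each $\zeta<\Omega$, let $Y_\zeta$ be given by the claim for $\theta=\zeta\eta$, and let $\DD_\zeta=\kk_{Y_\zeta}^\zeta$. Thus $\DD_\zeta^\eta(L_i)\ne\varnothing$. We choose $\zeta_1,\ldots,\zeta_r<\Omega$ recursively so that
\begin{equation}\label{rec}
\DD_{\zeta_1}\cdots\DD_{\zeta_j}\kk^{\Omega(r-j)}(\delta B_{X^*})=\varnothing.
\end{equation}
For $j=0$ this follows from the hypothesis. Suppose it holds for some $j<r$. Let $Z$ be the closed span of $Y_{\zeta_1},\ldots,Y_{\zeta_j}$, and let $M=\kk^{\Omega(r-j-1)}(\delta B_{X^*})$. The sets $\pi_Z\kk^\zeta(M)$, $\zeta<\Omega$, form a decreasing chain of closed subsets of a compact space of weight less than $\Omega$. By regularity the chain is eventually constant, and by compactness its eventual value is $\pi_Z\kk^\Omega(M)$. Choose $\zeta_{j+1}>0$ at which this value is taken. By \eqref{commute} and \eqref{rec}, $\DD_{\zeta_1}\cdots\DD_{\zeta_j}\kk^{\zeta_{j+1}}(M)=\varnothing$, which implies \eqref{rec} for $j+1$.

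By \eqref{rec} with $j=r$ and Lemma \ref{der}$(i)$ and $(ii)$, we have $\sum_i\DD_{\zeta_i}(M_i)\subset s_\delta(\sum_iM_i)$ for all $M_1,\ldots,M_r$. Transfinite induction gives $\varnothing\ne\sum_i\DD_{\zeta_i}^\eta(L_i)\subset s_\delta^\eta(\sum_iL_i)$.
\end{proof}

\begin{proposition}\label{key}
Suppose $Sz(X)\le\omega^{\xi+1}$, $\ee_1,\ldots,\ee_n>0$, and $(\varkappa\ee_i)_{i=1}^n$ is admissible for $X$. Then for all $\delta>0$ and $R\in\nn$,
\[
\sum_{i=1}^n\Bigl\lfloor\frac{R}{Sz_\xi(X,\ee_i/\delta)}\Bigr\rfloor<Sz_\xi(X,\delta/R).
\]
\end{proposition}

\begin{proof}
Let $r_i=Sz_\xi(X,\ee_i/\delta)$ and $l_i=\lfloor R/r_i\rfloor$. Write $R*L$ for the Minkowski sum of $R$ copies of $L$. Divide the copies into $l_i$ groups of size $r_i$ and a remainder. Lemmas \ref{merge} and \ref{der}$(i)$ give $R*s^\Omega_{\varkappa\ee_i}(L)\subset s_\delta^{\Omega l_i}(R*L)$ for every $L$. Therefore
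\[
\varnothing\ne R*\bigl(s^\Omega_{\varkappa\ee_1}\cdots s^\Omega_{\varkappa\ee_n}(B_{X^*})\bigr)\subset s_\delta^{\Omega(l_1+\cdots+l_n)}(RB_{X^*}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Items $(i)$ and $(ii)$ are equivalent by \eqref{dual}, and $(ii)$ implies $(iii)$ by considering constant sequences. Suppose $Sz_\xi(X,\ee)\le C/\ee$ for $0<\ee\le1$, and let $(\varkappa\ee_i)_{i=1}^n$ be admissible with positive terms. Then $\ee_i<2$. Proposition \ref{key} with $\delta=2$ and $R\ge2$ gives
\[
\sum_{i=1}^n\Bigl(\frac{R\ee_i}{2C}-1\Bigr)<\frac{CR}2.
\]
Letting $R\to\infty$, we obtain $\sum_i\ee_i\le C^2$.
\end{proof}

\section{The quantities $\alpha_{0,\infty,n}(X)$}

In this section and the next, $\xi=0$ and $\gamma$ is a fixed gauge. The sequence $(h_w)$ is non-decreasing and $(h_w/w)$ is non-increasing, so $(h_w)$ is subadditive. Also $1\le h_w\le\min\{w,\gamma_{w-1}\}$, which gives the bounds for $\gamma_m^\#$ stated after Theorem \ref{B}.

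Let $m_0=0$ and $m_{i+1}=\min\{k:\gamma_k\ge2\gamma_{m_i}\}$. If there is no such $k$, put $m_{i+1}=\infty$ and stop. Note that
\begin{equation}\label{geom}
\sum_{i\le l}\gamma_{m_i}\le2\gamma_{m_l}.
\end{equation}
Given $m\ge0$, let $d$ be the last index with $m_d\le m$, and let $J_0,\ldots,J_d$ be the integer intervals $J_i=[m_i,m_{i+1})\cap[0,m]$.

\begin{lemma}\label{num}
\begin{enumerate}[(i)]
\item $\frac12\sum_{i=0}^d\gamma_{m_i}h_{|J_i|}\le\gamma_m^\#\le4\sum_{i=0}^d\gamma_{m_i}h_{|J_i|}$.
\item $\min\{w,\ln\gamma_w\}\le3h_w$ for all $w\in\nn$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Put $m_{-1}=-1$. The terms of $\gamma_m^\#$ with $m_{i-1}<k\le m_i$ sum to at least $\frac12\gamma_{m_i}h_{|J_i|}$. The terms with $k\in J_i$ sum to at most $2\gamma_{m_i}h_{m+1-m_i}\le2\gamma_{m_i}\sum_{l\ge i}h_{|J_l|}$. Sum over $i$ and use \eqref{geom}.

$(ii)$ Assume $\gamma_w>1$. For $1\le j<w$ we have $\gamma_w\le\gamma_j^{\lceil w/j\rceil}\le\gamma_j^{2w/j}$. Hence
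\[
\frac w{h_w}\le1+\sum_{j=1}^\infty\gamma_w^{-j/(2w)}\le1+\frac{2w}{\ln\gamma_w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(i)$]
Fix $C\ge1$ with $Sz(X,2^{-j})\le C2^j\gamma_j$ for all $j\ge0$. We first show that $H(X,2^{-m})\lesssim\gamma^\#_m$. Take an admissible sequence with all terms at least $2^{-m}$, and round each term down to a power of $2$. This loses at most half of the sum. For $0\le j\le m$, let $\mu_j$ be the sum of the terms now equal to $2^{-j}$. Then $\mu_j\le C\gamma_j$.

Let $J\subset[0,m]$ be an interval of $w$ integers with maximum $b$. Put $\ell=\lceil\log_2(C\gamma_w)\rceil$ and $J'=\{j\in J:j\le b-\ell\}$. For an integer $k\in(b-2w,b]$, we apply Proposition \ref{key} with $\delta=2^{-k}$ and $R=2^{b-k}$. If $j\in J'$ and $0\le j-k<w$, then
\[
Sz(X,2^{k-j})\le C2^{j-k}\gamma_{j-k}\le R,\qquad\text{so}\qquad
\Bigl\lfloor\frac R{Sz(X,2^{k-j})}\Bigr\rfloor\ge\frac{2^{b-j}}{2C\gamma_{j-k}}.
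\]
Since $Sz(X,\delta/R)\le C2^b\gamma_b$, the proposition gives
\[
\sum_{j\in J',\ 0\le j-k<w}\frac{\mu_j}{\gamma_{j-k}}\le2C^2\gamma_b.
\]
Add these $2w$ inequalities. Each $\mu_j$ with $j\in J'$ receives the coefficient $w/h_w$, so $\sum_{j\in J'}\mu_j\le4C^2\gamma_bh_w$. By Lemma \ref{num}$(ii)$, $|J\setminus J'|\le\min\{w,\ell\}\le(7+\log_2C)h_w$. Therefore
\[
\sum_{j\in J}\mu_j\le\bigl(4C^2+C(7+\log_2C)\bigr)\gamma_bh_w.
\]
Apply this to each $J_i$, where $\gamma_b\le2\gamma_{m_i}$. Lemma \ref{num}$(i)$ gives $H(X,2^{-m})\lesssim\gamma_m^\#$.

The estimate for $\alpha_{0,\infty,n}(X)$ now follows from \eqref{aH}. The estimate for $Cz(X,2^{-m})$ follows from Lemma \ref{CzH}, because
\[
H(X,2^{-m-4})\le H(X,2^{-m})+2^{-m}Sz(X,2^{-m-4})\lesssim\gamma_m^\#+\gamma_4\gamma_m\lesssim\gamma_m^\#.\qedhere
\]
\end{proof}

\begin{rem}\upshape
The examples in the introduction come from $\gamma_m=(m+1)^\beta$. Here $h_w$ has order $w^\beta$, $w/\log w$, or $w$ according as $\beta<1$, $\beta=1$, or $\beta>1$. Moreover, $\gamma_{\lfloor m/2\rfloor}h_{\lceil m/2\rceil+1}\le\gamma_m^\#\le\gamma_mh_{m+1}$.
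\end{rem}

\section{The extremal spaces}

Let $g(x)=1$ for $0\le x\le1$ and $g(x)=\gamma_{\lceil\log_2x\rceil}$ for $x>1$. Then $g$ is non-decreasing and $g(xy)\le g(x)g(y)$. Put $\Phi(x)=xg(x)$ and $\psi(x)=x/g(1/x)$, with $\psi(0)=0$. Both $\Phi(x)/x$ and $\psi(x)/x$ are non-decreasing, and
\begin{equation}\label{scale}
\Phi(x/\ee)\le\Phi(1/\ee)\Phi(x),\qquad\psi(x/\ee)\le\Phi(1/\ee)\psi(x).
\end{equation}

A \emph{pattern} is a finite sequence $\mathbf w=(w_i)_{i=0}^d$ of positive integers, where $d$ is any index with $m_d<\infty$. For $i\le d$, divide $[0,1]$ into
\[
N_i=\lfloor2^{m_i}\gamma_{m_i}h_{w_i}\rfloor
\]
closed intervals of equal length, called the \emph{cells of generation} $i$. List the cells of all generations in order of their left endpoints, breaking ties arbitrarily. Replace each cell of generation $i$ by a \emph{packet} of numbers. This consists of $w_i$ successive \emph{strata}, numbered $j=0,\ldots,w_i-1$, where stratum $j$ consists of $2^j$ copies of $2^{-m_i-j}/w_i$. Each stratum has sum $2^{-m_i}/w_i$, and the packet has sum $2^{-m_i}$. Let $a^{\mathbf w}=(a_1,\ldots,a_N)$ be the resulting sequence.

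Let $T_{\mathbf w}$ be the tree of non-empty sequences in $\nn$ of length at most $N$, ordered by extension $\preceq$. A node $s$ of length $k$ inherits the weight $a_s=a_k$, together with the cell and stratum of that term. In this way each branch is divided into packets. Let $T$ be the disjoint union of the trees $T_{\mathbf w}$. We identify $T$ with $\nn$ by an enumeration in which every node comes after its predecessors. For a maximal node $t$ and an interval $I\subset[0,1]$, put
\[
v_{t,I}=\sum\{a_se_s^*:s\preceq t\text{ and the cell of }s\text{ is contained in }I\}.
\]
Let $W$ consist of
\begin{enumerate}[(a)]
\item the finitely supported $z\ge0$ with $\sum_s\psi(z_s)\le1$, and
\item the vectors $cv_{t,I}$ with $c>0$ and $|I|\Phi(c)\le1$.
\end{enumerate}
Each $e_s^*$ lies in $W$, and all coordinates of members of $W$ are at most $1$. This is clear in case (a). In case (b), if $I$ contains a cell of generation $i$, then $\Phi(c)\le N_i\le2^{m_i}\gamma_{m_i}w_i$, which forces $c\le2^{m_i}w_i$. We define $X_\gamma=X_W$.

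Since $\Phi(x)/x$ and $\psi(x)/x$ are non-decreasing, for $\ee>0$ and finitely supported $z\ge0$ the dual norm satisfies
\begin{equation}\label{mod}
\|z\|\le\ee\max\Bigl\{1,\sum_s\psi(z_s/\ee)\Bigr\},\qquad
\|cv_{t,I}\|\le\ee\max\{1,|I|\Phi(c/\ee)\}.
\end{equation}

\begin{lemma}\label{blocks}
Let $\ee>0$ and $z\in\co W$. If $E_1<\cdots<E_n$ are finite intervals in $\nn$ and $\|E_rz\|>5\ee$ for all $r$, then $n\le7\Phi(1/\ee)$.
\end{lemma}

\begin{proof}
Put $S=\Phi(1/\ee)$. We split each $u\in W$ as $u'+u''$. In case (a), let $u'=0$. If $u=cv_{t,I}$, let $u'$ be the restriction of $u$ to the generations $i$ with $c2^{-m_i}>\ee$. Write $z=\sum_u\lambda_uu$ as a convex combination with positive coefficients, and put $z'=\sum_u\lambda_uu'$ and $z''=\sum_u\lambda_uu''$. It suffices to show that $\|E_rz''\|>4\ee$ for at most $S$ values of $r$, and that $\|E_rz'\|>\ee$ for at most $6S$ values of $r$.

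\emph{The vector $z''$.} We claim that for every $u\in W$ and any intervals $F_1<\cdots<F_l$,
\begin{equation}\label{light}
\sum_{r=1}^l\|F_ru''\|\le3l\ee+\ee S.
\end{equation}
In case (a) this follows from \eqref{mod} and \eqref{scale}. Let $u=cv_{t,I}$. Consider the cells of the nodes $s\preceq t$ which lie in $F_r$, and let $I_r$ be the convex hull of their left endpoints. The intervals $I_r$ have disjoint interiors. In each generation, all of these cells except possibly the last are contained in $I_r$. The exceptional cells contribute to $F_ru''$ a vector whose $\ell_1$ norm is at most
\[
\sum_{i:\,c2^{-m_i}\le\ee}c2^{-m_i}\le2\ee.
\]
The rest of $F_ru''$ is dominated by $cv_{t,I\cap I_r}$. By \eqref{mod} and \eqref{scale}, $\|F_ru''\|\le3\ee+\ee S|I\cap I_r|\Phi(c)$, and \eqref{light} follows. By convexity, \eqref{light} also holds for $z''$. Applying it to those $E_r$ with $\|E_rz''\|>4\ee$ shows that there are at most $S$ of them.

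\emph{The vector $z'$.} For $x>0$, let $\chi(x)=\min\{\psi(x),1\}/x$. Thus $\chi(x)=1/x$ for $x\ge1$ and $\chi(x)=1/g(1/x)$ for $x\le1$. Put $\chi(0)=0$. Fix a vector $u=cv_{t,I}$ occurring in $z$, and a packet $P$ of generation $i$ in the support of $u'$.

Suppose $s\prec s'$ both lie in $P$. If $\tilde u\in W$ and $\tilde u'_{s'}\ne0$, then $\tilde u'_s/a_s=\tilde u'_{s'}/a_{s'}$, because $s$ and $s'$ have the same cell. Hence $z'_s/a_s$ is non-increasing along $P$. Choose a node $s_j$ in stratum $j$ of $P$ at which $\chi(z'_s/\ee)$ is largest, and put $x_j=z'_{s_j}/\ee$. Then $0<x_{j+1}\le x_j/2$. The numbers $x_j>1$ contribute at most $2$ to $\sum_j\chi(x_j)$. The others, in decreasing order, are at most $1,\frac12,\frac14,\ldots$. Therefore
\[
\sum_{j<w_i}\chi(x_j)\le2+\sum_{j<w_i}\frac1{\gamma_j}\le\frac{3w_i}{h_{w_i}},
\qquad\text{and so}\qquad
\sum_{s\in P}u'_s\chi(z'_s/\ee)\le\frac{3c2^{-m_i}}{h_{w_i}}.
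\]
The vector $u'$ has at most $|I|N_i\le|I|2^{m_i}\gamma_{m_i}h_{w_i}$ packets of generation $i$. By \eqref{geom} and \eqref{scale},
\[
\sum_su'_s\chi(z'_s/\ee)\le3c|I|\sum_{i:\,2^{m_i}<c/\ee}\gamma_{m_i}\le6c|I|g(c/\ee)=6\ee|I|\Phi(c/\ee)\le6\ee S.
\]
Multiplying by $\lambda_u/\ee$ and summing over $u$ gives
\[
\sum_s\min\{\psi(z'_s/\ee),1\}\le6S.
\]
By \eqref{mod}, each $E_r$ with $\|E_rz'\|>\ee$ contributes at least $1$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(ii)$]
Let $X=X_\gamma$. If $s_{15\ee}^n(B_{X^*})\ne\varnothing$, Lemma \ref{hump} gives $z\in B_{X^*}$ and finite intervals $E_1<\cdots<E_n$ with $\|E_rz\|>5\ee$. Since $B_{X^*}=\sol(W)$, we may take $z\in\co W$. By Lemma \ref{blocks}, $Sz(X,15\ee)\le7\Phi(1/\ee)+1$. Hence $Sz(X,2^{-m})\le2^7\gamma_42^m\gamma_m$, and part $(i)$ supplies the other two upper estimates.

Each sequence $a^{\mathbf w}$ is admissible. Indeed, $v_{t,[0,1]}\in W$ for every maximal $t$, so $B_{X^*}$ contains all vectors $\sum_{s\preceq t}\pm a_se_s^*$ with $t\in T_{\mathbf w}$. Also $e^*_{t\smallfrown l}\to0$ weak$^*$ as $l\to\infty$. By backward induction on $k$, those vectors for which $t$ has length $k$ lie in $s_{a_{k+1}}\cdots s_{a_N}(B_{X^*})$. The last step gives $0\in s_{a_1}\cdots s_{a_N}(B_{X^*})$.

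Fix $m$, with its intervals $J_0,\ldots,J_d$. If all $w_i=1$, then $a^{\mathbf w}$ contains $\lfloor2^{m_d}\gamma_{m_d}\rfloor$ terms equal to $2^{-m_d}$. By Lemma \ref{der}$(iii)$,
\[
Sz(X,2^{-m})>2^{m-m_d}\lfloor2^{m_d}\gamma_{m_d}\rfloor\ge2^m\gamma_m/4.
\]
Next take $w_i=\lceil|J_i|/2\rceil$. The terms of generation $i$ are at least $2^{-m_i-2(w_i-1)}\ge2^{-m}$. By Lemma \ref{num}$(i)$,
\[
H(X,2^{-m})\ge\sum_{i=0}^d2^{-m_i}N_i\ge\frac12\sum_{i=0}^d\gamma_{m_i}h_{w_i}\ge\frac14\sum_{i=0}^d\gamma_{m_i}h_{|J_i|}\ge\frac{\gamma_m^\#}{16}.
\]
Lemma \ref{CzH} gives $Cz(X,2^{-m})\ge2^m\gamma_m^\#/32$.

Last, fix $n$, put $\Sigma=\Sigma_{0,1,n}(X)$, and let $m\ge0$ be least with $2^{-m}n\le2\Sigma$. If $m=0$, then $n+\gamma_0^\#\le4\Sigma$. Otherwise $2^{-m}n>\Sigma$, so an admissible sequence with all terms at least $2^{-m}$ has fewer than $n$ terms. Then $H(X,2^{-m})\le\Sigma$, and $2^{-m}n+\gamma_m^\#\le18\Sigma$. An appeal to \eqref{dual} finishes the proof.
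\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}$(iii)$]
Let $\gamma$ be the gauge of $Y$ from Remark \ref{gauge}, and let $X=X_\gamma$. Then $Sz(X,2^{-m})\asymp Sz(Y,2^{-m})$. By Lemma \ref{der}$(iii)$, a constant factor in front of the index can be absorbed by a constant factor in $\ee$. So $\sigma_n:=\sigma_{0,n}(X)\asymp\sigma_{0,n}(Y)$.

Fix $q>1$ and $n$, and put $\Sigma=\Sigma_{0,q,n}(X)$. Since $n\sigma_n^q\le\Sigma^q$, the terms with $\sigma_k\le2\sigma_n$ contribute at most $2^q\Sigma^q$ to $\sum_{k\le n}\sigma_k^q$. Each other $\sigma_k$ lies in an interval $(2^{-j},2^{1-j}]$ with $j\ge0$ and $2^{-j}>\sigma_n$. Fewer than $Sz(X,2^{-j})$ terms lie in this interval. Up to a constant, these terms therefore contribute at most
\[
\sum_{j:\,2^{-j}>\sigma_n}2^{-j(q-1)}\gamma_j\lesssim\sum_{i:\,2^{-m_i}>\sigma_n}2^{-m_iq}\lfloor2^{m_i}\gamma_{m_i}\rfloor.
\]
The last sum, if non-empty, is $\|a^{\mathbf w}\|_q^q$ for a pattern $\mathbf w=(1,\ldots,1)$. All terms of this admissible sequence exceed $\sigma_n$, so it has fewer than $n$ terms and $\|a^{\mathbf w}\|_q\le\Sigma$. Now use \eqref{dual}.
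\end{proof}

\section{Operators and higher ordinals}

In this section $\xi$ is arbitrary.

\begin{proposition}\label{prescribe}
Let $(\tau_k)_{k=1}^\infty$ be non-increasing and null, with $\tau_1=1$ and $(k\tau_k)$ non-decreasing. There is an operator $A$ such that $\sigma_{\xi,k}(A)\asymp\tau_k$ and $(\tau_1,\ldots,\tau_n)$ is admissible for $A$ for every $n$. If $0<\xi<\omega_1$, then $A$ can be taken to be the identity of a space with a $1$-unconditional basis.
\end{proposition}

We first describe a set which serves in both constructions. Let $T_n$ be the tree of non-empty sequences $((\zeta_1,l_1),\ldots,(\zeta_r,l_r))$ with $\Omega n>\zeta_1>\cdots>\zeta_r$ and $l_i\in\nn$. Let $T$ now be the disjoint union of the trees $T_n$. Write the last ordinal of $s\in T_n$ as $\Omega(n-j(s))+\rho(s)$, where $1\le j(s)\le n$ and $\rho(s)<\Omega$. We call $j(s)$ the \emph{level} of $s$. It is non-decreasing along branches. A node is \emph{initial} if none of its proper predecessors has the same level. Put
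\[
a_s=\tau_{j(s)},\qquad v_t=\sum_{s\preceq t}a_se_s^*,\qquad K=\sol\{v_t:t\in T\}.
\]
In the next lemma, $K$ may be regarded as a subset of $\ell_\infty(T)=\ell_1(T)^*$, or of any $X_W^*$ for which $W$ contains all $v_t$.

\begin{lemma}\label{tree}
Each $(\tau_1,\ldots,\tau_n)$ is admissible for $K$. For every $k\in\nn$, there is a weak$^*$-compact set $M_k$ such that $Sz_\xi(M_k,\delta)\le k$ for all $\delta>0$ and
\[
K\subset M_k+L_k,\qquad\text{where }L_k=\{z\in K:\|z\|_\infty\le\tau_k\}.
\]
\end{lemma}

\begin{proof}
We have $\|e_s^*\|=1$, and $e^*_{t\smallfrown(\zeta,l)}\to0$ weak$^*$ as $l\to\infty$. By induction on the last ordinal of $t\in T_n$, all vectors $\sum_{s\preceq t}\pm a_se_s^*$ lie in $s^{\rho(t)}_{\tau_j}s^\Omega_{\tau_{j+1}}\cdots s^\Omega_{\tau_n}(K)$, where $j=j(t)$. It follows that $0\in s^\Omega_{\tau_1}\cdots s^\Omega_{\tau_n}(K)$.

Call a subset of $T$ \emph{small} if each of its finite antichains $\mathcal A$ satisfies $\sum_{s\in\mathcal A}j(s)<k$. A small set has no infinite chain or antichain, so it is finite. Its downward closure is also small. Let $M_k$ be the set of members of $K$ with small support. This set is pointwise closed.

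For $z\in K$ and a finite antichain $\mathcal A$, we have $\sum_{s\in\mathcal A}|z_s|/a_s\le1$. If $|z_s|>\tau_k$, then $j(s)<k$, and so $j(s)\le k\tau_k/a_s<k|z_s|/a_s$. Thus $\{s:|z_s|>\tau_k\}$ is small, which shows that $K\subset M_k+L_k$.

Let $G$ be small and downward closed. It has $\iota(G)<k$ initial nodes and $\lambda(G)<k$ maximal nodes. If $\xi=0$ or $G=\varnothing$, put $\eta(G)=0$. Otherwise let $\eta(G)<\Omega$ be the natural sum of the ordinals $\rho(s)$ over the maximal nodes of $G$, together with $k-\lambda(G)$ copies of $\theta(G)=\max_{s\in G}\rho(s)+1$. Define
\[
o(G)=\Omega(k-1-\iota(G))+\eta(G)<\Omega k.
\]
Then $G\subsetneq G'$ implies $o(G')<o(G)$. It is enough to check this when a single node $s$ is added. If $s$ is initial, as it always is when $\xi=0$, then $\iota$ increases. Otherwise its immediate predecessor $s^-$ has the same level, $\theta$ is unchanged, and a summand $\rho(s^-)$ or $\theta(G)$ is replaced by the smaller ordinal $\rho(s)$.

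For $z\in M_k$, let $G(z)$ be the downward closure of its support. All $z'\in M_k$ near $z$ satisfy $G(z')\supset G(z)$, and those with $G(z')=G(z)$ lie in a finite dimensional space. By induction, $s_\delta^\beta(M_k)\subset\{z:o(G(z))\ge\beta\}$. Hence $s_\delta^{\Omega k}(M_k)=\varnothing$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prescribe}]
Admissibility gives $\sigma_{\xi,k}\ge\tau_k$, so only upper estimates are needed. Let $A$ be the formal identity from $\ell_1(T)$ into its completion under the norm $\sup_t\sum_{s\preceq t}a_s|x_s|$. Its adjoint maps the dual ball onto $K$. In $\ell_\infty(T)$ the set $L_k$ has diameter at most $2\tau_k$. By Lemmas \ref{tree} and \ref{sum}, $Sz_\xi(A,8\tau_k)\le k$, so $\sigma_{\xi,k}(A)\le8\tau_k$.

Now let $0<\xi<\omega_1$. Identify $T$ with $\nn$ so that every node comes after its predecessors and every member of $T_n$ is at least $n$. For an initial node $u$, a \emph{segment based at} $u$ is a chain of nodes $s\succeq u$ with $j(s)=j(u)$. Let $\mathcal F$ consist of $\varnothing$ and the sets $F$ which are unions of at most $\min F$ segments, each based at a node $u\le\min F$. This family is hereditary and contains every segment. Put
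\[
W=\{v_t:t\in T\}\cup\{1_F:F\in\mathcal F\},\qquad X=X_W,\qquad V=\sol\{1_F:F\in\mathcal F\}.
\]
Fix $k$ and put $\ee=\tau_k\ge1/k$. Then $K\subset B_{X^*}\subset V+M_k+L_k$. We estimate the indices of $V$ and $L_k$ in $X^*$.

\emph{The set $V$.} The segments based at $u$ form a compact family of Cantor--Bendixson index at most $\rho(u)+2<\Omega$. Having index less than $\Omega$ passes to finite unions, finite products, and continuous images of compact spaces. So each of the relatively clopen families $\{F\in\mathcal F:\min F=m\}$ is compact with index less than $\Omega$. Hence $\mathcal F$ is compact, and its $\Omega$th derived set is contained in $\{\varnothing\}$. An admissible sequence for $\{1_F:F\in\mathcal F\}$ thus has at most one non-zero term. By \cite[Corollary 4.12(i)]{C}, the weak$^*$-closed absolutely convex hull of this set has $\xi$-$1$-summable Szlenk index. Since $\mathcal F$ is hereditary, $V$ lies in four times that hull. So there is an integer $C$, independent of $k$, with
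\[
Sz_\xi(V,\ee)\le C/\ee\le Ck.
\]

\emph{The set $L_k$.} We claim that $s_{12\ee}^{\omega k}(L_k)=\varnothing$. Suppose not. We apply Lemma \ref{hump} in $k$ rounds. The number of applications in each round may be chosen after the preceding round has ended. We obtain $z\in L_k$ and integers $1=b_0<\cdots<b_k$ such that each $(b_{i-1},b_i]$ contains $kb_{i-1}$ disjoint intervals $E$ with
\[
\min E\ge kb_{i-1}\qquad\text{and}\qquad\|Ez\|>4\ee.
\]
Only finitely many coordinates are involved. So we may assume that $z=\min\{y,\ee\}$ for a finite convex combination $y=\sum_t\lambda_tv_t$.

Call the least predecessor of $t$ its root. Choose $i$ such that the nodes $t$ with root in $(b_{i-1},b_i]$ have total coefficient at most $1/k$, and put $b=b_{i-1}$. These nodes contribute to $y$ a vector of norm at most $\ee$. Nodes with root beyond $b_i$ contribute nothing on $(b,b_i]$. If the root of $t$ is at most $b$, then $t\in T_n$ for some $n\le b$, and $v_t$ is dominated by the sum of the indicators of at most $b$ segments. So the contribution of these nodes is dominated by $\sum_P\nu_P1_P$, where $P$ runs over segments, $\nu_P\ge0$, and $\sum_P\nu_P\le b$.

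Among the $kb$ intervals in $(b,b_i]$, choose $E$ such that the segments based in $E$ have total coefficient at most $1/k$. These contribute a vector of norm at most $\ee$. Segments based after $E$ miss $E$. Let $y'=\sum\nu_P1_{P\cap E}$, the sum being over the segments based before $E$. Then
\[
\|Ez\|\le2\ee+\|\min\{y',\ee\}\|.
\]
Choose $kb$ sets independently, each equal to $P\cap E$ with probability $\nu_P/b$ for each such $P$, and empty with the remaining probability. Their union $F$ lies in $\mathcal F$, since $\min E\ge kb$. For every $s$,
\[
\mathbb P(s\in F)\ge1-e^{-ky'_s}\ge\tfrac12\min\{ky'_s,1\}\ge\frac{\min\{y'_s,\ee\}}{2\ee}.
\]
Thus $\min\{y',\ee\}\le2\ee\,\mathbb E1_F$, and $\|Ez\|\le4\ee$. This contradiction proves the claim. Since $\omega\le\Omega$, we have $Sz_\xi(L_k,12\ee)\le k$.

Two applications of Lemma \ref{sum} now give $Sz_\xi(X,192\tau_k)\le(C+2)k$. By Lemma \ref{der}$(iii)$, $\sigma_{\xi,k}(X)\le192(C+2)\tau_k$.
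\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}$(i)$ and $(ii)$]
The sequence $\sigma_n=\sigma_{\xi,n}(B)$ is non-increasing and null, and $\sigma_1>0$. Lemma \ref{der}$(iii)$ with $r=\lceil n/k\rceil$ gives $k\sigma_k\le2n\sigma_n$ for $k\le n$. Hence
\[
\tau_n=\frac1{n\sigma_1}\max_{k\le n}k\sigma_k
\]
is equivalent to $\sigma_n$ and satisfies the hypotheses of Proposition \ref{prescribe}. For the resulting $A$, \eqref{dual} gives $\alpha_{\xi,p,n}(A)\ge\frac15\|(\tau_k)_{k=1}^n\|_q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
The positive assertion is contained in Theorem \ref{A}. For operators, and for spaces when $0<\xi<\omega_1$, use Proposition \ref{prescribe} with $\tau_k=k^{-1/q}$. For spaces when $\xi=0$ and $q>1$, use Theorem \ref{Cthm}$(iii)$ with $Y=X_\gamma$ and $\gamma_m=2^{m(q-1)}$. In each case $\sigma_{\xi,n}\asymp n^{-1/q}$, so $Sz_\xi(\cdot,\ee)=O(\ee^{-q})$. However, $\alpha_{\xi,p,n}\asymp(\log(n+1))^{1/q}$ is unbounded.
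\end{proof}

\end{document}
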